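\documentclass[twoside]{article}
\usepackage[T1]{fontenc}
\usepackage{parskip}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{latexsym}
\usepackage{theorem}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
{\theorembodyfont{\rmfamily}
\newtheorem{Remark}{Remark}
\newtheorem{Definition}{Definition}}

\begin{document}

\title{Equilibrium states of a contractive Markov system via its stationary trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give a short, self-contained proof of I. Werner's theorem that the
generalized Markov measure of a contractive Markov system with a unique
invariant measure is the only equilibrium state for the energy function of
the system. We also prove that irreducible systems with Dini-continuous
probabilities bounded away from zero satisfy this uniqueness hypothesis.

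The proof rests on one observation: along a two-sided stationary trajectory,
the coding map returns the present position. This needs no continuity of the
probability functions and no openness of the vertex sets.
\end{abstract}

\section{Introduction}

Contractive Markov systems were introduced by I. Werner \cite{W1} as a graph
directed version of iterated function systems with place-dependent
probabilities \cite{BDEG}, \cite{E1}. We begin with the definitions.

Take a finite directed multigraph with vertices $1,\dots,N$ and edge set $E$,
in which the edge $e$ leads from $i(e)$ to $t(e)$. Take also a metric space
$(K,d)$, partitioned into non-empty Borel sets $K_1,\dots,K_N$. A {\it Markov
system} $\mathcal{M}=(K_{i(e)},w_e,p_e)_{e\in E}$ attaches to each edge a Borel
map $w_e:K\to K$ which sends $K_{i(e)}$ into $K_{t(e)}$, and a Borel function
$p_e:K\to[0,1]$ which vanishes off $K_{i(e)}$, in such a way that
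$\sum_e p_e=1$. It is {\it irreducible} if every vertex can be reached from
every other by a directed path. It is {\it contractive} (a CMS) if, for some
$0<a<1$,
\begin{equation}\label{cc}
 \sum_{e\in E}p_e(x)\,d(w_ex,w_ey)\le a\,d(x,y)
 \quad\mbox{whenever $x,y$ lie in the same $K_j$.}
\end{equation}
Put $Uf:=\sum_e p_e\cdot(f\circ w_e)$ and, for a finite measure $\nu$, define
$U^*\nu$ by $U^*\nu(f):=\nu(Uf)$. An {\it invariant measure} will always mean a
Borel probability measure $\mu$ on $K$ with $U^*\mu=\mu$.

For a word $v=(e_1,\dots,e_n)\in E^n$, write
\[w_v:=w_{e_n}\circ\dots\circ w_{e_1},\qquad
p_v(x):=p_{e_1}(x)\,p_{e_2}(w_{e_1}x)\cdots
p_{e_n}(w_{e_{n-1}}\circ\dots\circ w_{e_1}x).\]
Let $\Sigma:=E^{\mathbb{Z}}$, let $(S\sigma)_k:=\sigma_{k+1}$, and let
$P_S(\Sigma)$ consist of the $S$-invariant Borel probability measures on
$\Sigma$. The {\it generalized Markov measure} $M_\mu\in P_S(\Sigma)$ of an
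invariant measure $\mu$ is determined by
\[M_\mu\{\sigma:(\sigma_{m+1},\dots,\sigma_{m+n})=v\}=\int p_v\,d\mu
\qquad(m\in\mathbb{Z},\ v\in E^n).\]

\begin{Definition}
The {\it pressure} $P(f)$ of a Borel function $f:\Sigma\to[-\infty,0]$ is the
supremum of $h_\Lambda(S)+\Lambda(f)$ over $\Lambda\in P_S(\Sigma)$, where
$h_\Lambda(S)\le\log|E|$ is the Kolmogorov--Sinai entropy. The measures which
attain it are the {\it equilibrium states} for $f$.
\end{Definition}

In \cite{W2}, Werner built an energy function $u$ from the coding map $F$ of a
CMS (both are defined below). He worked under the following hypothesis.
\begin{itemize}
\item[(H)] Bounded subsets of $K$ are relatively compact, every $K_j$ is open,
and every $p_e|_{K_{i(e)}}$ is uniformly continuous and at least $\delta>0$.
\end{itemize}
His Theorem 2 assumes that the invariant measure $\mu$ is unique and that the
limit defining $F$ exists $M_\mu$-a.e. It concludes that $M_\mu$ is the only
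equilibrium state for $u$ and that $F(M_\mu)=\mu$, and it computes the entropy
of $M_\mu$. His Corollary 1 applies this to irreducible systems with
Dini-continuous probabilities, taking the two assumptions from \cite{W1} and
\cite{W3}. The argument of \cite{W3} later turned out to contain an error
\cite{W6}, but its conclusion is proved in \cite{W5}. Feller systems are
treated in \cite{W4}. The closest earlier work is \cite{W5}, which gives a
bijection between invariant measures and equilibrium states for uniformly
continuous systems under a non-degeneracy condition. It allows countably many
edges and non-separable spaces, which we do not consider.

Our purpose is to prove both statements of \cite{W2} from the definitions; see
Theorem \ref{main} and Corollary \ref{dini}. We run the position and the chosen
edge together as a stationary process indexed by $\mathbb{Z}$. One geometric
series then shows that the position is the coding map of the past edges. The
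convergence of the coding map, the identity $F(M_\mu)=\mu$ and the conditional
probabilities of $M_\mu$ can all be read off from this.

The device is known in other settings. It is a form of backward iteration
\cite{L}, \cite{E2}, and Neumann \cite{N} and Davis and Liu \cite{DL} express
the hidden state of a contractive stationary time series as a function of the
past observations. The remaining ingredients are credited where they appear.
No result on Markov systems is quoted in the proofs.

\section{Main part}

Let $\mathcal{M}$ be a CMS on a complete separable metric space. This covers
every space allowed by (H). Nothing else is assumed unless we say so.

Fix points $x_j\in K_j$, $j=1,\dots,N$. For $\sigma\in\Sigma$ and $n\ge1$, put
\[F_n(\sigma):=w_{\sigma_0}\circ\dots\circ w_{\sigma_{1-n}}
\big(x_{i(\sigma_{1-n})}\big).\]
The {\it coding map} is $F(\sigma):=\lim_nF_n(\sigma)$ where the limit exists,
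and $F(\sigma):=x_1$ elsewhere. It is measurable for the $\sigma$-algebra
$\mathcal{F}$ generated by the coordinates $\sigma_k$, $k\le0$. Let $D$ be the
set of those $\sigma$ for which the limit exists and
$t(\sigma_k)=i(\sigma_{k+1})$ for all $k\in\mathbb{Z}$. As in \cite{W2}, set
\[Y:=\bigcap_{k\in\mathbb{Z}}S^k(D),\qquad
u(\sigma):=\begin{cases}\log p_{\sigma_1}(F(\sigma))&\mbox{if }\sigma\in Y,\\
-\infty&\mbox{otherwise.}\end{cases}\]
We use the conventions $\log0=-\infty$ and $0\log0=0$.

If $x,y\in K_j$ and $p_v(x)>0$, then $v$ is a path starting at $j$, so $w_vx$
and $w_vy$ again lie in a common vertex set. Thus (\ref{cc}) can be iterated:
\begin{equation}\label{ccn}
 \sum_{v\in E^n}p_v(x)\,d(w_vx,w_vy)\le a^nd(x,y)\qquad(x,y\in K_j,\ n\ge0).
\end{equation}

We first need a moment bound. It is known (Lemma 14 in the arXiv version of
\cite{W5}) and follows by the usual drift argument. Put $L(x):=d(x,x_j)$ for
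$x\in K_j$, $b:=\max_ed(w_ex_{i(e)},x_{t(e)})$ and $C:=b/(1-a)$.

\begin{lemma}\label{mom}
$U^nL\le a^nL+C$ for all $n\geq0$, and $\mu(L)\le C$ for every invariant measure
$\mu$.
\end{lemma}
{\it Proof.} For $x\in K_{i(e)}$ we have $L(w_ex)\le d(w_ex,w_ex_{i(e)})+b$. So
$UL\le aL+b$ by (\ref{cc}), and the first claim follows by induction. Hence,
for $R>0$,
\[\mu(L\wedge R)=\mu\big(U^n(L\wedge R)\big)\le\mu\big((a^nL+C)\wedge R\big).\]
Let $n\to\infty$ and then $R\to\infty$.\hfill$\Box$

\begin{Definition}
A {\it stationary trajectory with marginal $\mu$} is a $K\times E$-valued
process $(X_n,\xi_n)_{n\in\mathbb{Z}}$ such that every $X_n$ has law $\mu$ and,
almost surely, for all $n$ and $e$,
\begin{equation}\label{st}
 \mathbb{P}(\xi_{n+1}=e\mid X_k,\xi_k,\ k\le n)=p_e(X_n),\qquad
 X_{n+1}=w_{\xi_{n+1}}X_n.
\end{equation}
\end{Definition}

For such a process, successive conditioning gives
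\begin{equation}\label{word}
 \mathbb{P}\big((\xi_{m+1},\dots,\xi_{m+n})=v\mid X_m\big)=p_v(X_m).
\end{equation}
In particular, $\mu(f)=\mathbb{E}f(X_1)=\mu(Uf)$ for bounded Borel $f$. So
{\it $\mu$ is invariant, and $\xi:=(\xi_n)_{n\in\mathbb{Z}}$ has law $M_\mu$.}

Conversely, {\it every invariant measure $\mu$ is the marginal of a stationary
trajectory.} Indeed, for $m\in\mathbb{Z}$, draw $X_m$ from $\mu$ and generate
$(X_n,\xi_n)_{n>m}$ by the rule (\ref{st}). Since $X_{m+1}$ again has law
$\mu$, the laws obtained for different $m$ are consistent. Kolmogorov's
extension theorem applies because $K\times E$ is Polish.

The next proposition is the central step.

\begin{prop}\label{key}
Every stationary trajectory satisfies $\xi\in Y$ and $F(\xi)=X_0$ almost surely.
\end{prop}
{\it Proof.} Given $X_{-n}=x\in K_j$, the word $(\xi_{1-n},\dots,\xi_0)$ equals
$v$ with probability $p_v(x)$, and then $X_0=w_vx$ and $F_n(\xi)=w_vx_j$. By
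(\ref{ccn}) and Lemma \ref{mom},
\[\mathbb{E}\sum_{n\ge1}d\big(X_0,F_n(\xi)\big)\le
\sum_{n\ge1}a^n\,\mathbb{E}L(X_{-n})\le C\sum_{n\ge1}a^n<\infty.\]
Hence $F_n(\xi)\to X_0$ a.s. By (\ref{word}), $\xi$ is a.s.\ a path, so
$\xi\in D$ a.s. As the law of $\xi$ is $S$-invariant, $\xi\in Y$
a.s.\hfill$\Box$

Entropy enters only through the following lemma. The argument is Ledrappier's
\cite{Le}, and it is used in \cite{W2} and \cite{W5} as well.

\begin{lemma}\label{gibbs}
Every $\Lambda\in P_S(\Sigma)$ satisfies $h_\Lambda(S)+\Lambda(u)\le0$, with
equality if and only if
\begin{equation}\label{g}
 \Lambda(Y)=1\quad\mbox{and}\quad
 \Lambda(\sigma_1=e\mid\mathcal{F})=p_e\circ F\ \ \Lambda\mbox{-a.e.\ for all }e\in E.
\end{equation}
\end{lemma}
{\it Proof.} If $\Lambda(Y)<1$, then $\Lambda(u)=-\infty$. So let
$\Lambda(Y)=1$, and put $g_e:=\Lambda(\sigma_1=e\mid\mathcal{F})$. The entropy
of a shift is the conditional entropy of one symbol given the past
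\cite[Chapter 4]{Wal}, that is,
$h_\Lambda(S)=-\int\sum_eg_e\log g_e\,d\Lambda$. Conditioning the non-positive
function $u$ on $\mathcal{F}$, we obtain
\[h_\Lambda(S)+\Lambda(u)=
\int\sum_{e\in E}\big(g_e\log(p_e\circ F)-g_e\log g_e\big)\,d\Lambda.\]
Both $(g_e)_e$ and $(p_e\circ F)_e$ are probability vectors. By Gibbs'
inequality, the integrand is non-positive and vanishes exactly where the two
vectors agree.\hfill$\Box$

\begin{prop}\label{conv}
If $\Lambda\in P_S(\Sigma)$ and $h_\Lambda(S)+\Lambda(u)=0$, then $F(\Lambda)$
is an invariant measure and $\Lambda=M_{F(\Lambda)}$.
\end{prop}
{\it Proof.} It suffices to show that $X_n:=F(S^n\sigma)$, $\xi_n:=\sigma_n$ is
a stationary trajectory on $(\Sigma,\Lambda)$. By $S$-invariance, every $X_n$
has law $F(\Lambda)$, and (\ref{st}) needs checking only for $n=0$. Its first
part is (\ref{g}), because the $X_k,\xi_k$ with $k\le0$ generate $\mathcal{F}$.

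For the second part, note that $u>-\infty$ $\Lambda$-a.e. Take $\sigma$ with
$u(\sigma)>-\infty$, and put $e:=\sigma_1$, $x:=F(\sigma)$. Then $p_e(x)>0$ and
$\sigma\in Y$, so $x$ and all $F_n(\sigma)$ lie in $K_{i(e)}$. By (\ref{cc}),
\[p_e(x)\,d\big(w_ex,w_eF_n(\sigma)\big)\le a\,d\big(x,F_n(\sigma)\big)\to0.\]
Since $w_eF_n(\sigma)=F_{n+1}(S\sigma)$, it follows that
$F(S\sigma)=w_{\sigma_1}F(\sigma)$.\hfill$\Box$

\begin{theo}\label{main}
Let $\mu$ be an invariant measure of $\mathcal{M}$. Then\\
(i) $M_\mu(Y)=1$ and $F(M_\mu)=\mu$;\\
(ii) $P(u)=0$, and $M_\mu$ is an equilibrium state for $u$;\\
(iii) $h_{M_\mu}(S)=-\sum_{e\in E}\int_{K_{i(e)}}p_e\log p_e\,d\mu$;\\
(iv) every equilibrium state for $u$ equals $M_\nu$ for some invariant measure
$\nu$.\\
In particular, $M_\mu$ is the only equilibrium state for $u$ if and only if
$\mu$ is the only invariant measure.
\end{theo}
{\it Proof.} Take a stationary trajectory with marginal $\mu$. As $\xi$ has law
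$M_\mu$ and $X_0$ has law $\mu$, Proposition \ref{key} gives (i). Substituting
$X_0=F(\xi)$ in (\ref{st}) and conditioning on $(\xi_k)_{k\le0}$ gives
\[\mathbb{P}(\xi_1=e\mid\xi_k,\ k\le0)=p_e(F(\xi)).\]
So $M_\mu$ satisfies (\ref{g}), and Lemma \ref{gibbs} gives (ii). Consequently
\[h_{M_\mu}(S)=-M_\mu(u)=-\mathbb{E}\log p_{\xi_1}(X_0)
=-\sum_{e\in E}\int p_e\log p_e\,d\mu,\]
which is (iii). Since $P(u)=0$, (iv) is Proposition \ref{conv}. Finally,
$\nu\mapsto M_\nu$ is injective by (i), and its range is the set of equilibrium
states by (ii) and (iv).\hfill$\Box$

This contains Theorem 2 of \cite{W2}. We turn to Dini-continuous probabilities.
Let
\[\phi(r):=\sup\{|p_e(x)-p_e(y)|:\ e\in E,\ x,y\in K_{i(e)},\ d(x,y)\le r\}\le1.\]
All $p_e|_{K_{i(e)}}$ are {\it Dini-continuous} precisely when
$\int_0^1\phi(r)\,dr/r<\infty$. In that case $\sum_{k\ge0}\phi(c^k)<\infty$ for
$0<c<1$, because the integral over $[c^{k+1},c^k]$ is at least
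$\phi(c^{k+1})\log(1/c)$.

The comparison of $p_v(x)$ with $p_v(y)$ in the next proof goes back to Elton
\cite{E1}, and an estimate like (\ref{sum}) appears in \cite{W6}.

\begin{prop}\label{uniq}
If $\mathcal{M}$ is irreducible and every $p_e|_{K_{i(e)}}$ is Dini-continuous
and at least $\delta>0$, then there is at most one invariant measure.
\end{prop}
{\it Proof.} Suppose that $\mu\ne\nu$ are invariant. Then
$U^*(\mu\wedge\nu)\le\mu\wedge\nu$, and equality holds because $U^*$ preserves
total mass. After subtracting $\mu\wedge\nu$ from both and normalizing, we may
therefore assume that $\mu(B)=\nu(K\setminus B)=0$ for some Borel set $B$.
Invariance gives $\mu(K_{t(e)})\ge\delta\mu(K_{i(e)})$ for all $e$, so
$\mu(K_1)>0$ by irreducibility. Likewise $\nu(K_1)>0$.

Fix $x,y\in K_1$ and $n\ge1$. For $v\in E^n$, let $v|k$ be its prefix of length
$k$, and put $s(v):=\sum_{k=0}^{n-1}\phi\big(d(w_{v|k}x,w_{v|k}y)\big)$. Let
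$c:=\sqrt a$. Since $\phi(r)\le\phi(c^k)+r/c^k$ for all $r\geq0$, (\ref{ccn})
yields
\begin{equation}\label{sum}
 \sum_{v\in E^n}p_v(x)s(v)\le\sum_{k\ge0}\big(\phi(c^k)+c^kd(x,y)\big)
 =:\rho(x,y)<\infty.
\end{equation}
For $z,z'\in K_{i(e)}$ we have
$p_e(z)/p_e(z')\le1+\phi(d(z,z'))/\delta\le\exp(\phi(d(z,z'))/\delta)$.
Multiplying along $v$ gives $p_v(y)\ge p_v(x)\exp(-s(v)/\delta)$; this is
trivial if $p_v(x)=0$. Hence, for every $W\subset E^n$, Jensen's inequality
gives
\[\sum_{v\in W}p_v(x)+\sum_{v\notin W}p_v(y)\ge
\sum_{v\in E^n}p_v(x)\exp(-s(v)/\delta)\ge\exp(-\rho(x,y)/\delta).\]
Integrating over $K_1\times K_1$ against $\mu\otimes\nu$, we get
\[M_\mu(A)+M_\nu(\Sigma\setminus A)\ge\varepsilon:=
\int_{K_1}\int_{K_1}\exp(-\rho(x,y)/\delta)\,d\mu(x)\,d\nu(y)>0\]
for $A=\{\sigma:(\sigma_1,\dots,\sigma_n)\in W\}$. Here $\varepsilon$ does not
depend on $n$. By $S$-invariance, the bound holds for every $A$ determined by
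finitely many coordinates, and by the monotone class theorem for every Borel
set $A$. But for $A=F^{-1}(B)$, Theorem \ref{main} (i) shows that the left side
is $\mu(B)+\nu(K\setminus B)=0$, a contradiction.\hfill$\Box$

\begin{cor}\label{dini}
Let $\mathcal{M}$ be an irreducible CMS satisfying (H), with every
$p_e|_{K_{i(e)}}$ Dini-continuous. Then $\mathcal{M}$ has exactly one invariant
measure $\mu$, and $M_\mu$ is the only equilibrium state for $u$. Moreover,
$P(u)=0$, $F(M_\mu)=\mu$ and
$h_{M_\mu}(S)=-\sum_{e\in E}\int_{K_{i(e)}}p_e\log p_e\,d\mu$.
\end{cor}
{\it Proof.} By Theorem \ref{main} and Proposition \ref{uniq}, only the
existence of $\mu$ remains, and the Krylov--Bogolyubov argument supplies it. By
(\ref{cc}), $w_e|_{K_{i(e)}}$ is Lipschitz with constant $a/\delta$. As the
$K_j$ are open, $U$ preserves the bounded continuous functions. The measures
$\nu_n:=\frac1n\sum_{k=0}^{n-1}{U^*}^k\delta_{x_1}$ satisfy $\nu_n(L)\le C$ by
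Lemma \ref{mom}, and the sets $\{L\le R\}$ are relatively compact. So $(\nu_n)$
is tight and has a weak limit point $\mu$ by Prokhorov's theorem. Since
$|\nu_n(Uf-f)|\le2\|f\|_\infty/n$, the measure $\mu$ is invariant.\hfill$\Box$

This is Corollary 1 of \cite{W2}. We close with two remarks on how the proof
and the result compare with earlier ones.

\begin{Remark}
The bound $a^n\mu(L)$ used in Proposition \ref{key} already occurs in the proof
of Lemma 6 of \cite{W2}. There it is taken on a different probability space for
each $n$, so the approximations $F_n$ have no common point with which to be
compared. Their convergence has to be assumed or proved elsewhere. The
conditional probabilities in (\ref{g}) are then reached as limits, through
martingale convergence, two families of exceptional sets and the uniform
continuity of $p_e$. On a stationary trajectory the common point is $X_0$, and
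no limit is ever taken inside $p_e$.

The uniqueness proof is shortened by the same observation. Elton's method (see
\cite{OS} for a recent version) combines martingale estimates, the equivalence
of path measures, the ergodicity of extremal invariant measures and Birkhoff's
theorem. In Proposition \ref{uniq}, the identity $F(M_\mu)=\mu$ carries mutual
singularity directly to the code space, where an inequality between finite sums
excludes it.
\end{Remark}

\begin{Remark}
Theorem \ref{main} needs neither (H) nor the uniform continuity and
non-degeneracy assumed for the bijection in \cite{W5}. In this generality,
however, the existence of an invariant measure has to be assumed. For example,
split $[0,1]$ into $K_1=\{0\}$ and $K_2=(0,1]$. Take one edge from $1$ to $2$
with the map $x\mapsto1$, and one loop at $2$ with the map $x\mapsto x/2$. The
only two-sided path repeats the loop, and $F$ sends it to $0\notin K_2$. Hence
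$u\equiv-\infty$, and by Theorem \ref{main} (ii) there is no invariant measure.
\end{Remark}

\end{document}
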